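\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\def\Proof{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\JJ{{\cal J}}
\def\MM{{\cal M}}
\def\OO{{\cal O}}

\title{Chaos and rigidity for layered solutions of NLS equations with prescribed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We consider positive solutions of $-\Delta u+u=f(u)$ on $\R^{N+1}$ which decay in the first $N$ variables, and we ask whether they are determined by their energy. In the class of nonlinearities for which Alessio and Montecchiari found one solution at each energy level, the answer is negative in every dimension, the plane included. For a suitable convex $f$, every small level carries a continuum of non periodic solutions, coded by arbitrary sequences of two symbols. For $N=1$ and $f(u)=u^p$, with any $p>1$, we show that the answer is positive, and that the only solutions are the two ground states and the Dancer solutions, provided that Dancer's branch can be parametrized by its period. We do not prove this last property.}

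\section{Introduction}

This paper is about the stationary nonlinear Schr\"odinger equation
$$
-\Delta u+u=f(u),\qquad z=(x,y)\in\R^N\times\R,\quad N\geq1,\eqno(E)
$$
whose model is $f(u)=u^p$. We call {\sl layered} a bounded positive classical solution of (E) which tends to zero as $|x|\to+\infty$, uniformly in $y$.

The simplest layered solutions are the {\sl ground states}, by which we mean the positive radial $H^1$ solutions, either on $\R^{N+1}$ or on $\R^N$ (see \cite{BL}, \cite{BGK}). For a subcritical power there is just one ground state $Q_n$ on $\R^n$, by a theorem of M.K. Kwong \cite{K}. N. Dancer \cite{D} found a third kind, periodic in $y$ and bifurcating from $Q_N$. Solutions of this kind are the ends of the entire solutions built by A. Malchiodi \cite{Ma}.

If $y$ is regarded as a time, a layered solution has the conserved {\sl energy} (see \cite{GMX})
$$
E_u=\tfrac12\|u_y(\cdot,y)\|_{L^2(\R^N)}^2-V(u(\cdot,y)),\qquad V(v)=\tfrac12\|v\|^2_{H^1(\R^N)}-\int_{\R^N}F(v)\,dx,
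$$
where $F(t)=\int_0^tf$. F. Alessio and P. Montecchiari \cite{AM} worked under the hypotheses
\begin{description}
\item[$(f1)$] $f\in C^1(\R)$,
\item[$(f2)$] $|f(t)|\leq C(1+|t|^p)$ for some $p\in(1,1+\frac4N)$,
\item[$(f3)$] $0<\mu F(t)\leq f(t)t$ for some $\mu>2$ and all $t\ne0$,
\item[$(f4)$] $f(t)t<f'(t)t^2$ for all $t\neq0$.
\end{description}
Let $c$ be the mountain pass level of $V$. For each $b\in[0,c)$ they obtained a layered solution of energy $-b$, which is periodic if $b>0$ and is a ground state on $\R^{N+1}$ if $b=0$. The resulting diagram has one orbit on each level from $-c$ to $0$, like the phase portrait of an equation with one degree of freedom. It is natural to ask whether this diagram is complete.

Symmetry in $x$ was studied in \cite{GMX} and \cite{FMR}. As for the behaviour in $y$, P. Pol\'a\v cik and D. Valdebenito (\cite{PV1}, see also \cite{PV2}) found quasiperiodic layered solutions for $N\geq2$ and specially chosen $f$. They start from a ground state on $\R^N$ of Morse index at least two, and there is no such ground state when $N=1$. In the opposite direction, J. Wei and W. Yang \cite{WY} have recently shown that the diagram is complete for $N=1$ and $f(u)=u^3$.

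Our first result is that under $(f1)$--$(f4)$ the diagram can be very far from complete, in every dimension.

\begin{Theorem}\label{T:chaos}
Let $N\geq1$ and $1<p<1+4/N$. There exist an odd function $f$ satisfying $(f1)$--$(f4)$, convex on $[0,+\infty)$ and equal to $t^p$ for small $t>0$, two ground states $w_1,w_2$ on $\R^{N+1}$ with $w_1(0)<w_2(0)$, and $b_0>0$, with the following property. For every $b\in(0,b_0)$ and every $\sigma\in\{1,2\}^\Z$ there are a layered solution $u$, radial in $x$, and points $y_j\in\R$ such that
\begin{description}
\item{i)} $E_u=-b$,
\item{ii)} $\frac12|\log b|\leq y_{j+1}-y_j\leq2|\log b|$ for all $j\in\Z$,
\item{iii)} $|u(x,y)-\sum_jw_{\sigma_j}(x,y-y_j)|\leq\frac18\min\{w_1(0),w_2(0)-w_1(0)\}$ on $\R^{N+1}$.
\end{description}
Each of these levels contains a continuum of non periodic layered solutions, no two of which are translates of one another. If $N\geq2$ we can moreover take $b_0>c$.
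\end{Theorem}

To our knowledge these are the first non periodic layered solutions in the plane other than ground states. For $N\geq2$ they fill all the periodic levels of \cite{AM}, and they occur also below the bottom of the diagram.

A classification must therefore depend on finer properties of $f$. For powers in the plane we reduce it to a single one. Let $N=1$, $f(u)=u^p$ and
$$
\omega_0=\tfrac12\sqrt{(p-1)(p+3)},\qquad T_0=\pi/\omega_0 .
$$
A {\sl Dancer solution of half period $T$} is a layered solution $U$ which is even in $x$, even and $2T$-periodic in $y$, with $U_x<0$ for $x>0$ and $U_y<0$ for $0<y<T$. Dancer's bifurcation takes place at $T=T_0$. Our hypothesis says that the branch never turns back:
\begin{description}
\item[$(B)$] there is a family $(U_T)_{T>T_0}$ of Dancer solutions of half period $T$, continuous in $T$ for the locally uniform convergence, such that $U_T\to Q_1(x)$ locally uniformly as $T\to T_0$.
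\end{description}

\begin{Theorem}\label{T:rigid}
Let $N=1$ and $f(u)=u^p$ with any $p>1$, and assume $(B)$. Then
\begin{description}
\item{i)} every layered solution is a translate of $Q_1$, of $Q_2$ or of one of the $U_T$,
\item{ii)} $T\mapsto-E_{U_T}$ is a decreasing homeomorphism of $(T_0,+\infty)$ onto $(0,c)$.
\end{description}
Hence, up to translations, there is exactly one layered solution of energy $-b$ for $b\in[0,c]$, and there is none for the other values of $b$.
\end{Theorem}

Theorem \ref{T:rigid} is conditional: {\sl we have not been able to prove $(B)$.} For $p=3$, $(B)$ is the starting point of \cite{WY} (Proposition 2.5 there), where it is quoted from \cite{D} and from G. Allain and A. Beaulieu \cite[Theorem 1.2(iv)]{AB}. For every exponent for which that statement is available, Theorem \ref{T:rigid} gives the classification on the same footing as \cite{WY}. We have checked neither its proof nor the exponents it covers, and so we keep $(B)$ as a hypothesis.

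\bigskip
To prove Theorem \ref{T:chaos} we glue ground states of two different shapes along a line. The reduction is of the usual Lyapunov--Schmidt type (compare \cite{Ma}), and the lengths of the gaps are found by prescribing the energy across each of them. Nonlinearities with several ground states are known, see e.g. \cite{DPG}; we give an example adapted to $(f1)$--$(f4)$.

The scheme of the proof of Theorem \ref{T:rigid} is due to Wei and Yang. One bounds an arbitrary solution $u$ by $Q_2$, fits at each point a Dancer solution with the same value and gradient, and compares the two fluxes $\int_x^\infty u_xu_y$. Fitting a family of solutions in this way goes back to J.A. G\'alvez and P. Mira \cite{GM}. In \cite{WY} the necessary information on the Dancer solutions comes from a spectral gap, proved through complete monotonicity in $x^2$ and estimates specific to the cubic equation. We show that no such estimate is needed. The Morse index along the branch is determined by $(B)$ alone, and the rest follows from the index by counting nodal domains, in the spirit of S.Y. Cheng \cite{Ch}.

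\bigskip
Section 2 contains what we need on ground states. Theorem \ref{T:chaos} is proved in section 3 and Theorem \ref{T:rigid} in section 4.

\begin{Remark}\label{R:facts}{\rm We use the following known facts.
\begin{itemize}
\item[i)] A bounded positive solution satisfies $|\nabla u|\leq Cu$, by Harnack's inequality. A layered solution and its derivatives up to order two are $O(e^{-|x|/2})$, by the maximum principle.
\item[ii)] Positive $H^1$ solutions are radial and strictly decreasing about some point \cite{GNN}. A ground state is {\sl nondegenerate} if its partial derivatives span the bounded solutions of the linearized equation.
\item[iii)] (\cite{K}) For $f(t)=t^p$ subcritical in $\R^n$, the ground state $Q_n$ is unique and nondegenerate. If $n\geq2$, a radial solution which starts from a height larger than $Q_n(0)$ reaches zero at a finite radius, with negative derivative up to that radius.
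\item[iv)] For $f(t)=t^p$ positive solutions are real analytic, and so are the solutions of the linearized equation. If $w\not\equiv0$ is analytic and $|\Delta w|\leq C|w|$, then at a zero of $w$ the lowest order term of its Taylor series is a harmonic polynomial.
\end{itemize}}\end{Remark}

We write $ju(z)=(u(z),\nabla u(z))$, and we call $z$ a {\sl degenerate zero} of $u$ if $ju(z)=0$. For $f(t)=t^p$ we set $g(t)=t^p-t$ and $G(t)=\int_0^tg$.

\section{The ground states}

\subsection{A nonlinearity with two ground states}

Let $1<p<1+4/N$, so that $p$ is subcritical in $\R^{N+1}$. Fix $M>Q_{N+1}(0)$ and, for $K>0$, let $f_K$ be the odd function given by
$$
f_K(t)=t^p+K(t-M)_+^p,\qquad t\geq0 .
$$
It is convex on $[0,+\infty)$ and satisfies $(f1)$--$(f4)$ with $\mu=p+1$. Clearly $w_1=Q_{N+1}$ is a nondegenerate ground state for every $f_K$.

\begin{Lemma}\label{L:two}
For almost every large $K$, equation (E) with $f=f_K$ has a nondegenerate ground state $w_2$ on $\R^{N+1}$ with $w_2(0)>M$.
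\end{Lemma}
\Proof Let $J_K$ be the Euler functional of (E) on the radial functions of $H^1(\R^{N+1})$. Its mountain pass level is attained by a ground state $w$ which minimizes $J_K$ on the Nehari manifold (see \cite[section 2]{AM}). In particular the radial Morse index of $w$ is one.

Points have zero capacity in $\R^{N+1}$, so there is a radial $\varphi\geq0$ of arbitrarily small $H^1$ norm which equals $2M$ on some ball. For $K$ large $J_K(\varphi)<0$, and then $J_K(w)\leq\frac12\|\varphi\|^2_{H^1}$. Thus $J_K(w)\to0$ as $K\to+\infty$, while $J_K(w_1)>0$ does not depend on $K$. Hence $w\neq w_1$ for large $K$, and $w(0)>M$ by the uniqueness of $Q_{N+1}$.

Suppose that the linearized equation at $w$ has a radial solution $\psi\neq0$ in $H^1$. It is a second eigenfunction, so it spans the radial kernel and changes sign exactly once, at a radius $r_0$. Testing its equation with $w$ gives $\int h(w)\psi=0$, where
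$$
h(t)=f_K'(t)t-f_K(t)=(p-1)t^p+K(t-M)_+^{p-1}\big((p-1)t+M\big).
$$
The ratio $\varrho(t)=(t-M)_+^p/h(t)$ vanishes on $(0,M]$ and is strictly increasing on $(M,+\infty)$. Therefore
$$
\int(w-M)_+^p\,\psi=\int\big(\varrho(w)-\varrho(w(r_0))\big)\,h(w)\psi\neq0 .
$$
This says that $(K,w)\mapsto J_K'(w)$ is a submersion at such a point. Its zero set is there a $C^1$ curve, on which the point in question is critical for the function $K$. Countably many of these curves cover all such points, so by Sard's theorem the corresponding values of $K$ form a null set. For the other values the radial kernel is trivial. Since $w'<0$, the usual expansion in spherical harmonics shows that $w$ is nondegenerate.\QED

\subsection{The planar ground state as a barrier}

Here $N=1$ and $f(t)=t^p$ with $p>1$. For $a\geq a_*:=Q_2(0)$ let $\zeta_a$ be the radial solution with $\zeta_a(0)=a$, considered as long as it is nonnegative. Define $\rho_a$ by $\rho_a(\zeta_a(r))=|\zeta_a'(r)|$, and set
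$$
\OO=\{(s,\xi)\in\R\times\R^2\,/\,0<s<a_*,\ |\xi|<\rho_{a_*}(s)\}.
$$
The set $\OO$ is open and connected, and $jQ_2(z)\in\partial\OO$ for all $z$. For $p=3$ the next lemma is \cite[Theorem 3.1]{WY}.

\begin{Lemma}\label{L:barrier}
If $u$ is a bounded positive solution on $\R^2$, then either $u$ is a translate of $Q_2$ or $ju(z)\in\OO$ for every $z$.
\end{Lemma}
\Proof Say that $u$ is {\sl below} $a$ if $u\leq a$ and $|\nabla u|\leq\rho_a(u)$. We claim that if $u$ is below $a$ and $|\nabla u|=\rho_a(u)$ at one point, then $a=a_*$ and $u$ is a translate of $Q_2$.

Let the point be $0$, and let $\zeta$ be the translate of $\zeta_a$ with $j\zeta(0)=ju(0)$. If $w=u-\zeta\not\equiv0$, its lowest order term is a harmonic polynomial $h$ of degree $m\geq2$. We have
$$
0\geq|\nabla u|^2-\rho_a^2(u)\geq2\nabla\zeta\cdot\nabla w-\big(\rho_a^2(u)-\rho_a^2(\zeta)\big).
$$
If $\nabla\zeta(0)\neq0$, the right hand side is $2\nabla\zeta(0)\cdot\nabla h+O(|z|^m)$. If $\nabla\zeta(0)=0$, then $\nabla\zeta=-\frac12g(a)z+o(|z|)$, and $\rho_a^2$ is $C^1$ up to $a$ with derivative $-g(a)\ne0$ there. The right hand side is then $-(m-1)g(a)h+o(|z|^m)$. In both cases it takes positive values, which is absurd. Hence $u=\zeta$ wherever $\zeta>0$. As $u$ is positive, Remark \ref{R:facts}-(iii) forces $a=a_*$, and the claim is proved.

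As $a\to+\infty$, $a^{-1}\zeta_a(a^{(1-p)/2}r)$ converges to a radial solution of $\Delta\zeta+\zeta^p=0$, which in the plane reaches zero with nonzero slope. So $\rho_a\to+\infty$ uniformly on bounded intervals, and $u$ is below all large $a$. The set of those $a\geq a_*$ such that $u$ is below $a$ is closed. Suppose that its minimum $a$ exceeds $a_*$. Then there are $a_n\uparrow a$ and points $z_n$ at which $u>a_n$ or $|\nabla u|>\rho_{a_n}(u)$. Since $\rho_a(0)>0$ and $|\nabla u|\leq Cu$, the values $u(z_n)$ stay away from zero. A subsequence of $u(z_n+\cdot)$ converges to a positive solution which is below $a$ and satisfies the equality at $0$, contrary to the claim. Thus $u$ is below $a_*$, and the claim gives the alternative.\QED

\section{Solutions on $\R^{N+1}$. Chains of ground states}

In this section $f=f_K$ and $w_1,w_2$ are as in Lemma \ref{L:two}. As we look for positive solutions, we work with $f(t)=0$ for $t\leq0$. Let $\Gamma$ be the fundamental solution of $-\Delta+1$ in $\R^{N+1}$. It is positive, integrable and radially decreasing, and $|\Gamma'(r)|\geq\kappa r^{-N/2}e^{-r}$ for $r\geq1$. Here and below $\kappa$ and $C$ denote positive constants.

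\subsection{The finite chains}

Fix $\sigma$, an integer $k\geq1$ and points $y_{-k}<\dots<y_k$ with $y_0=0$ and $d_j:=y_{j+1}-y_j\geq d$. Let $\eta\geq0$ be a smooth radial function, not identically zero and supported in the unit ball. Set
$$
z_j=(0,y_j),\quad W_j=w_{\sigma_j}(\cdot-z_j),\quad W=\sum_jW_j,\quad Z_j=\eta(\cdot-z_j)\,\partial_yW_j .
$$
Fix also $\max\{\frac12,\frac2{p+1}\}<\theta'<\theta<1$. All the constants, and the terms $o(1)$ as $d\to+\infty$, are uniform with respect to $k$, $\sigma$ and the $y_j$.

\begin{Lemma}\label{L:chain}
For $d$ large there are a positive function $u$, radial in $x$, and numbers $\gamma_j$, depending continuously on the points $y_j$, such that $\|u-W\|_\infty+\max_j|\gamma_j|=o(1)$,
\begin{equation}\label{eq:proj}
-\Delta u+u=f(u)+\sum_j\gamma_jZ_j=:\Phi,
\end{equation}
\begin{equation}\label{eq:tail}
u+|\nabla u|\leq C\sum_je^{-\theta|z-z_j|}.
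\end{equation}
Moreover $\Phi\geq0$ everywhere and $\Phi\geq\kappa$ on each ball $B_1(z_j)$.
\end{Lemma}
\Proof Let $X$ be the space of continuous functions which are radial in $x$ and vanish at infinity. On $X\times\R^{2k+1}$, with the sup norms, consider
$$
{\cal A}(\phi,\gamma)=\Big(\phi-\Gamma*\big(f'(W)\phi+\sum_j\gamma_jZ_j\big),\ \big(\textstyle\int Z_j\phi\big)_j\Big).
$$
This is a compact perturbation of the identity. We claim that $\|(\phi,\gamma)\|\leq C\|{\cal A}(\phi,\gamma)\|$ for $d$ large, so that ${\cal A}$ has a uniformly bounded inverse.

If not, there is a sequence of chains with $d\to+\infty$, and there are $(\phi_n,\gamma_n)$ of norm one with ${\cal A}(\phi_n,\gamma_n)\to0$. Choose any one bump in each chain and move it to the origin. A subsequence converges locally uniformly to a bounded $\phi$, radial in $x$, and a number $\gamma$ with
$$
-\Delta\phi+\phi-f'(w)\phi=\gamma\,\eta w_y,\qquad\int\eta w_y\phi=0,
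$$
where $w$ is $w_1$ or $w_2$. Testing with $w_y$ gives $\gamma=0$. By nondegeneracy $\phi$ is a multiple of $w_y$, and hence $\phi=0$. The bump was arbitrary and $f'(W)$ is small far from the bumps, so $\gamma_n\to0$ and $\|f'(W)\phi_n\|_\infty\to0$. Then $\|\phi_n\|_\infty\to0$, a contradiction.

With $u=W+\phi$, equation (\ref{eq:proj}) follows from
$$
{\cal A}(\phi,\gamma)=\Big(\Gamma*\big(f(W+\phi)-f'(W)\phi-\sum_jf(W_j)\big),\,0\Big).
$$
The right hand side is $o(1)$ at $\phi=0$. Its Lipschitz constant is small on a small ball, since $f'$ is uniformly continuous on bounded sets. The contraction principle gives the solution and its continuous dependence.

On $B_1(z_j)$ the function $f(u)$ is bounded below by a positive constant, and $\gamma_j=o(1)$. This gives the statements on $\Phi$, and so $u=\Gamma*\Phi>0$. There is a fixed $R$ such that $-\Delta u+\theta^2u\leq0$ outside the balls $B_R(z_j)$, and $\sum_je^{-\theta|z-z_j|}$ is a supersolution there. The maximum principle and the interior gradient estimate give (\ref{eq:tail}).\QED

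\subsection{Prescribing the energy}

For the function $u$ of Lemma \ref{L:chain}, let $E_j$ be the value of $\frac12\|u_y\|_{L^2(\R^N)}^2-V(u)$ at the middle $y=m_j:=\frac12(y_j+y_{j+1})$ of the $j$-th gap.

\begin{Lemma}\label{L:force}
If $d$ is large, then $e^{-2d_j}<-E_j<e^{-d_j/2}$ for every $j$. Moreover $E_{j-1}=E_j$ implies $\gamma_j=0$.
\end{Lemma}
\Proof By (\ref{eq:tail}), $u+|\nabla u|\leq Ce^{-\theta'd_j/2}e^{-(\theta-\theta')|x|}$ on the hyperplane $y=m_j$. Hence
$$
|E_j|\leq Ce^{-\theta'd_j},\qquad\int_{\R^N}F(u(x,m_j))\,dx\leq Ce^{-\theta'(p+1)d_j/2},
$$
and the upper bound follows.

For the lower bound write $u=u^++u^-$, where $u^\pm=\Gamma*(\Phi\,1_{\{\pm(y-m_j)>0\}})$. Each $u^\pm$ solves the homogeneous equation on one side of the hyperplane. Thus $u^\pm_y=\pm\Lambda u^\pm$ at $y=m_j$, with $\Lambda=(1-\Delta_x)^{1/2}$. Since $\|v\|_{H^1(\R^N)}=\|\Lambda v\|_{L^2(\R^N)}$, we obtain
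$$
-E_j=2\int_{\R^N}u_y^+\,(-u_y^-)\,dx-\int_{\R^N}F(u)\,dx\qquad\hbox{at }y=m_j .
$$
Both $u^+_y$ and $-u^-_y$ are positive there, because $\Phi\geq0$ and $\Gamma$ is decreasing. Keeping only the contribution of $B_1(z_{j+1})$, respectively of $B_1(z_j)$, we see that they are at least $\kappa d_j^{-N/2}e^{-d_j/2}$ for $|x|\leq1$. As $\theta'(p+1)>2$, the lower bound follows.

Finally, multiplying (\ref{eq:proj}) by $u_y$ and integrating over $m_{j-1}<y<m_j$ gives $E_j-E_{j-1}=-\gamma_j\int Z_ju_y$. An integration by parts shows that $\int Z_ju_y=\int Z_j\partial_yW_j+o(1)>0$.\QED

\noindent{\bf Proof of Theorem \ref{T:chaos}.} Let $b$ be small and $L=|\log b|$, and let each of the $2k$ gaps $d_j$ range over $[L/2,2L]$. By Lemma \ref{L:force}, $-E_j>b$ when $d_j=L/2$ and $-E_j<b$ when $d_j=2L$, whatever the other gaps are. By the Poincar\'e--Miranda theorem the gaps can be chosen so that $E_j=-b$ for all $j$. Then $\gamma_j=0$ for $|j|<k$, so $u$ solves (E) outside the two balls $B_1(z_{\pm k})$.

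Now let $k\to+\infty$. Along a subsequence each $y_j$ converges, and the functions converge in $C^2_{loc}$ to a solution of (E). By (\ref{eq:tail}) it is layered and has energy $-b$. It satisfies (ii) and, if $b_0$ is small, (iii).

By (iii), the set $\{u>w_1(0)/2\}$ contains the points $z_j$ and lies within a distance from them which does not depend on $b$. If $b_0$ is small it therefore splits into well separated clusters, and the maximum of $u$ on the $j$-th cluster determines $\sigma_j$. So $u$ determines $\sigma$ up to a shift, and $u$ can be periodic only if $\sigma$ is. This gives the continuum of non periodic solutions.

All these solutions, together with $w_1$ and $w_2$, are bounded by a constant $M'$. They remain solutions, with the same energy, if $f$ is replaced by $f+K'(t-M')_+^p$, which is still convex and satisfies $(f1)$--$(f4)$. If $N\geq2$, points have zero capacity in $\R^N$. As in Lemma \ref{L:two}, the mountain pass level $c$ of $V$ then tends to zero as $K'\to+\infty$, and so $c<b_0$ for $K'$ large.\QED

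\section{Solutions on $\R^2$. The pure power case}

From now on $N=1$ and the equation is $\Delta u+g(u)=0$. For a layered solution we set
$$
R_u(x,y)=\int_x^{+\infty}u_xu_y\,dx' .
$$
By the equation,
\begin{equation}\label{eq:R}
\partial_xR_u=-u_xu_y,\qquad\partial_yR_u=\tfrac12u_x^2-\tfrac12u_y^2+G(u).
\end{equation}
In particular $\int_\R u_xu_y\,dx$ does not depend on $y$. Up to the sign, it is the derivative of the bounded function $y\mapsto\int_\R x(\frac12u_x^2-\frac12u_y^2-G(u))\,dx$, so it is zero. Hence $R_u\to0$ as $|x|\to+\infty$, at a rate which depends only on the decay of $u$.

\begin{Lemma}\label{L:compact}
There is a constant $C$ such that $U+|\nabla U|+|D^2U|\leq Ce^{-|x|/2}$ for every Dancer solution $U$. If $U_n$ are Dancer solutions with half periods $T_n\to+\infty$, then $U_n\to Q_2$ in $C^2_{loc}$, and $U_n(z)\to0$ as $|z|\to+\infty$ with $|y|\leq T_n$, uniformly in $n$.
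\end{Lemma}
\Proof By Lemma \ref{L:barrier} the Dancer solutions are uniformly bounded. Suppose that $U_n(x_n,y_n)\geq\delta>0$ for some Dancer solutions $U_n$, with $0\leq y_n\leq T_n$ and $|x_n|+y_n\to+\infty$. By monotonicity we can replace $y_n$ by $y_n/2$. Then $\partial_xU_n$ or $\partial_yU_n$ has no zero in larger and larger discs about $(x_n,y_n)$.

The translated solutions therefore have a positive bounded limit $v$ which is stable, that is $\int|\nabla\psi|^2-g'(v)\psi^2\geq0$ for all test functions $\psi$. Taking $\psi=v\eta$ gives $(p-1)\int v^{p+1}\eta^2\leq\int v^2|\nabla\eta|^2$. A logarithmic cutoff $\eta$ now gives $v=0$, a contradiction.

The exponential bound follows by the maximum principle. Since $U_n(0,0)\geq1$, when $T_n\to+\infty$ every limit of $U_n$ is a positive solution vanishing at infinity and maximal at the origin. Hence it is $Q_2$.\QED

\subsection{The linearized equation}

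Let $U$ be a Dancer solution of half period $T$ and let $\Omega=\R\times(0,T)$. The two lines $y=0$ and $y=T$ will be called the {\sl edges}. By Hopf's lemma
$$
k_0=-U_{yy}(\cdot,0)>0,\qquad k_T=U_{yy}(\cdot,T)>0,\qquad U_{xx}(0,\cdot)<0 .
$$
We denote by $\JJ_U$ the space of the solutions $\phi\in H^1(\Omega)$ of $\Delta\phi+g'(U)\phi=0$ whose outer normal derivative satisfies, for some real $\alpha_0$ and $\alpha_T$,
$$
\partial_\nu\phi=\alpha_0k_0\ \hbox{ on }y=0,\qquad\partial_\nu\phi=\alpha_Tk_T\ \hbox{ on }y=T .
$$
It contains $U_x$, with $\alpha_0=\alpha_T=0$, and $U_y$, with $\alpha_0=\alpha_T=1$. Subtracting a multiple of $U_y$ and reflecting, we can extend each $\phi\in\JJ_U$ to a solution on $\R^2$. The space so obtained is invariant under the reflections in the edges.

Let
$$
q(\psi)=\int_\Omega|\nabla\psi|^2-g'(U)\psi^2,\qquad\psi\in H^1(\Omega).
$$
Then $q(U)<0$, and $q\geq0$ on the functions which are odd in $x$, because $U_x\ne0$ for $x\neq0$. Let $\lambda_2$ be the second min-max value of $q$ on the functions which are even in $x$. We say that $U$ has {\sl index one} if $\lambda_2\geq0$. In that case $q\geq0$ on the orthogonal complement of its first eigenfunction.

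The derivative of $R$ at $U$ in the direction $\phi$ is $\chi_\phi-U_y\phi$, where
$$
\chi_\phi(x,y)=\int_x^{+\infty}(U_x\phi_y-U_{xy}\phi)\,dx' .
$$
We need the following two properties, at every $z\in\R^2$:
\begin{description}
\item[$(P1)$] the map $\phi\mapsto j\phi(z)$ is an isomorphism of $\JJ_U$ onto $\R^3$,
\item[$(P2)$] there is $\phi\in\JJ_U$ with $\phi(z)=0$ and $\chi_\phi(z)\neq0$.
\end{description}
By reflection it is enough to check them for $z\in\overline\Omega$.

\begin{Lemma}\label{L:P1}
If $U$ has index one, then $(P1)$ holds.
\end{Lemma}
\Proof The function $U_y$ has no degenerate zero. Let $\phi\in\JJ_U$ not be a multiple of $U_y$. For a nodal domain $D$ of $\phi$ in $\Omega$ we have
$$
q(\phi1_D)=\int_{\partial\Omega}\phi1_D\,\partial_\nu\phi .
$$
We call $D$ {\sl good} if this number is not positive. We say that $D$ {\sl reaches} an edge if the trace of $\phi1_D$ on that edge is not zero.

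(a) {\sl Every nodal domain reaches an edge.} Otherwise $\phi1_D\in H^1_0(\Omega)$ and $q(\phi1_D)=0$. But $-U_y>0$ is the first Dirichlet eigenfunction, with eigenvalue zero. So $\phi1_D$, and then $\phi$, would be a multiple of $U_y$.

(b) {\sl If two nodal domains are good, then they are the only ones and $\alpha_0=\alpha_T=0$.} Indeed $q\leq0$ on the plane spanned by the two pieces of $\phi$. A nonzero element of this plane orthogonal to the first eigenfunction is in the kernel of $q$. It is therefore analytic, and so it is a multiple of $\phi$.

(c) {\sl If $\alpha_0>\alpha_T$, the sets $\{\phi(\cdot,0)>0\}$ and $\{\phi(\cdot,T)<0\}$ are intervals, possibly empty.} Adding a multiple of $U_y$ does not change the traces, so for the first set we may assume $\alpha_0=0>\alpha_T$. Then all positive domains are good, and so are the negative ones which do not reach $y=T$. By (b) at most one domain is good. Suppose that $x_1<x_2<x_3$ and that $\phi(\cdot,0)$ is positive at $x_1$ and $x_3$ but not at $x_2$. The points $(x_1,0)$ and $(x_3,0)$ are joined by an arc in the unique positive domain. Since $\phi$ is even in $y$, it takes negative values near $(x_2,0)$, by the strong maximum principle. The arc thus encloses a negative domain which does not reach $y=T$, and this is a second good domain. The proof for the other set is the same, with the signs and the edges exchanged.

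Suppose now that $\phi$ has a degenerate zero $z_0\in\overline\Omega$. If $z_0\in\Omega$, at least four sectors of alternating sign meet at $z_0$. If $z_0$ is on an edge, the coefficient $\alpha$ of this edge vanishes, $\phi$ is even across it, and at least three such sectors lie in $\Omega$. Distinct sectors belong to distinct nodal domains, since otherwise a closed curve through $z_0$ would enclose a domain reaching no edge. By (b), at most one domain is good.

Let $z_0\in\Omega$, so that there are at least two domains of each sign. If $\alpha_0\alpha_T\geq0$, all the domains of one sign are good. If not, we may assume $\alpha_0>0>\alpha_T$. By (c) some positive domain does not reach $y=0$ and some negative domain does not reach $y=T$, and both are good. In either case we have a contradiction.

Let $z_0$ lie on $y=0$; the other edge is treated in the same way. Then $\alpha_0=0$ and we may assume $\alpha_T\leq0$. All positive domains are good. By (c), at most one negative domain is not good. So two of the three domains are good, again a contradiction.

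Thus $\phi\mapsto j\phi(z)$ is injective. By the Fredholm alternative there is a nonzero $\phi_*\in\JJ_U$, even in $x$, with $\alpha_0=0$ and $\alpha_T\in\{0,-1\}$. It is independent of $U_x$ and $U_y$, so $\dim\JJ_U=3$.\QED

We keep the notation $\phi_*$ and write $\alpha_T=-\tau$ for it, with $\tau\geq0$. By $(P1)$, $\phi_*(0,0)\neq0$. If $\tau=0$ we choose the sign so that $\phi_*(0,0)>0$.

\begin{Lemma}\label{L:P2}
If $U$ has index one, then $(P2)$ holds, $\phi_*(0,0)>0$, and
\begin{equation}\label{eq:flux}
\int_\R k_0\,\phi_*(\cdot,0)\,dx=-\int_\R k_T\,\phi_*(\cdot,T)\,dx>0 .
\end{equation}
\end{Lemma}
\Proof The functions $\phi_*$ and $U_y$ are even in $x$. By $(P1)$ their Wronskian $\phi_*U_{yy}-U_y\partial_y\phi_*$ does not vanish on the segment $I=\{0\}\times[0,T]$. Its values at the ends show that $\phi_*(0,0)$ and $\phi_*(0,T)$ have opposite signs. Suppose that $\tau>0$ and $\phi_*(0,0)<0$. Then $\phi_*(\cdot,T)\geq0$ by (c) and evenness, so all nodal domains are good, against (b). Hence
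$$
\phi_*(0,0)>0>\phi_*(0,T).
$$
Moreover $\phi_*/U_y$ is strictly monotone in the interior of $I$. So for every $t$ the function $\phi_*+tU_y$ changes sign exactly once on $I$, from positive to negative.

The equality in (\ref{eq:flux}) is Green's formula for $\phi_*$ and $U_y$. If the common value were not positive, we would have $\phi_*(x_1,0)<0<\phi_*(x_2,T)$ for some $x_1,x_2>0$. The positive domains are good, so by (b) there is only one. It contains an arc from $(0,0)$ to $(x_2,T)$, which separates $(x_1,0)$ from $(0,T)$. There are then two negative domains, and one of them is good, by (c) if $\tau>0$ and trivially if $\tau=0$. This contradicts (b).

We turn to $(P2)$. For $\phi\in\JJ_U$ the equation gives
$$
\nabla\chi_\phi=U_x^2\,\big(-\partial_y(\phi/U_x),\ \partial_x(\phi/U_x)\big)\qquad\hbox{for }x>0 .
$$
Hence ${\rm div}(U_x^{-2}\nabla\chi_\phi)=0$ for $x>0$, and $\partial_y\chi_\phi=|U_{xx}|\,\phi$ on $I$. Note that $\chi_{U_x}=0$ and $\chi_{U_y}=P:=\frac12|\nabla U|^2+G(U)$. On the edges $P=\int_{|x|}^\infty U_xU_{yy}$, so
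\begin{equation}\label{eq:P}
P>0\ \hbox{ on }y=0,\qquad P<0\ \hbox{ on }y=T .
\end{equation}
Also $\chi_\phi=\alpha_0P$ on $y=0$ and $\chi_\phi=\alpha_TP$ on $y=T$.

Let $z=(x,y)\in\overline\Omega$; by symmetry we may take $x\geq0$. If $z$ is on an edge, $\phi=U_y$ will do.

If $x=0$ and $0<y<T$, choose $t$ so that $\phi=\phi_*+tU_y$ vanishes at $z$. Then the restriction of $\chi_\phi$ to $I$ has a strict maximum at $z$. Its values at the ends are $tP(0,0)$ and $(t-\tau)P(0,T)$, and at least one of them is nonnegative. Thus $\chi_\phi(z)>0$.

Finally let $x>0$ and $0<y<T$. The function $\chi_{\phi_*}$ is nonnegative on the edges. On $I$ it first increases and then decreases, so it is positive in the interior of $I$. It tends to zero as $x\to+\infty$. By the maximum principle $\chi_{\phi_*}(z)>0$, and we take $\phi=\phi_*+tU_x$ with $\phi(z)=0$.\QED

\begin{Remark}\label{R:core}{\rm The operator $A=-\partial_x^2-g'(Q_1)$ has the simple eigenvalues $-\omega_0^2$ and $0$, with eigenfunctions $\varphi_1=Q_1^{(p+1)/2}$ and $Q_1'$. The rest of its spectrum is positive and bounded away from zero. We set $U_{T_0}=Q_1$ and
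$$
\JJ_{Q_1}={\rm span}\{Q_1',\ \varphi_1\cos\omega_0y,\ \varphi_1\sin\omega_0y\},\qquad\phi_*=\varphi_1\cos\omega_0y .
$$
Then $(P1)$ holds, because $Q_1'\varphi_1'-Q_1''\varphi_1=-\omega_0^2\int_x^\infty Q_1'\varphi_1>0$ on $\R$. For the same reason $(P2)$ holds at $(x_0,y_0)$ with $\phi=\varphi_1\sin\omega_0(y-y_0)$.}\end{Remark}

\subsection{The Dancer curve}

From now on we assume $(B)$. Let $\MM$ be the set of all the functions $U_T(x-x_0,y-y_0)$ with $T\geq T_0$. We identify such a function with the point
$$
\big(x_0,\,(T-T_0)e^{i\pi y_0/T}\big)\in\R\times{\mathbb C}.
$$
This is a bijection, and $\MM$ is given the topology of $\R\times{\mathbb C}$. Convergence in $\MM$ implies convergence in $C^2_{loc}$. For $v\in\MM$, the space $\JJ_v$ is defined by translation.

\begin{Lemma}\label{L:diff}
Let $v_n\neq\tilde v_n$ both converge to $v$ in $\MM$. Then there are $\e_n>0$ such that, along a subsequence, $\phi_n=(v_n-\tilde v_n)/\e_n$ converges in $C^2_{loc}$ to a nonzero $\phi\in\JJ_v$. On each horizontal strip, $\phi_n$ and its derivatives up to order two are $O(e^{-|x|/2})$, uniformly in $n$.
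\end{Lemma}
\Proof We may assume $v=U_T$. Let $T_n$ and $\tilde T_n$ be the half periods, and let $\e_n=\sup_{|y|\leq4T}|v_n-\tilde v_n|$, which is positive by analyticity. The function
$$
\psi_n(x,y):=\phi_n(x,y+2T_n)-\phi_n(x,y)=\e_n^{-1}\big(\tilde v_n(x,y)-\tilde v_n(x,y+2T_n)\big)
$$
is $2\tilde T_n$-periodic in $y$, with mean zero. It is bounded by $2$ on one period, hence everywhere. So $|\phi_n|\leq C(1+|y|)$.

We have $\Delta\phi_n+c_n\phi_n=0$, where $c_n$ is bounded in $C^1$ and converges locally uniformly to $g'(U_T)$. By Lemma \ref{L:compact}, $c_n\leq-\frac12$ for $|x|$ larger than a fixed constant. Comparison gives $|\phi_n|\leq Ce^{-|x|/2}\cosh(y/2)$. By Schauder estimates a subsequence converges as stated to a nonzero solution $\phi$ of the linearized equation.

Let $T>T_0$. Then $v_n$ and $\tilde v_n$ are even about lines $y=y_n$ and $y=\tilde y_n$, with $y_n,\tilde y_n\to0$. Therefore
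$$
\partial_y\phi_n(x,y_n)=-\e_n^{-1}\partial_y\tilde v_n(x,y_n)=\frac{y_n-\tilde y_n}{\e_n}\,\big(k_0(x)+o(1)\big).
$$
The left hand side converges, so $\phi_y(\cdot,0)$ is a multiple of $k_0$. The same argument applies at $y=T$, and $\phi\in\JJ_v$.

Let $T=T_0$. Then $\phi(x,y+2T_0)-\phi(x,y)$ is the limit $\psi$ of $\psi_n$, which is $2T_0$-periodic with mean zero. Thus $\phi$ solves $\phi_{yy}=A\phi$ and grows at most linearly in $L^2(\R)$. By the spectral theorem, $\phi=\tilde\phi+\beta yQ_1'$ with $\tilde\phi\in\JJ_{Q_1}$. Hence $\psi=2T_0\beta Q_1'$, and so $\beta=0$.\QED

\begin{Lemma}\label{L:index}
Every $U_T$ with $T>T_0$ has index one. Hence $(P1)$ and $(P2)$ hold for every element of $\MM$.
\end{Lemma}
\Proof The number $\lambda_2(T)$ is continuous in $T$, and $\lambda_2(T_0)=0$. Suppose that it takes negative values, and let $T_1\geq T_0$ be the infimum of the set where it does. Then $\lambda_2\geq0$ on $[T_0,T_1]$ and $\lambda_2(T_1)=0$. By Lemma \ref{L:P1} and Remark \ref{R:core}, at $T_1$ the kernel of $q$ on even functions is spanned by $\phi_*$, and $\phi_*(0,0)>0$.

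The function $a(T)=U_T(0,0)$ is injective near each point of $[T_0,T_1]$. Otherwise Lemma \ref{L:diff} would give a nonzero element of $\JJ$, even in $x$ and in $y$ and vanishing at the origin, against $(P1)$. So $a$ is strictly monotone on $[T_0,T_1+\delta]$ for some $\delta>0$. By (\ref{eq:P}) we have $G(a(T))>0=G(a(T_0))$ for $T>T_0$, so $a$ is increasing.

Take $T_n\downarrow T_1$ with $\lambda_2(T_n)<0$, and let $e_n$ be even eigenfunctions for $\lambda_2(T_n)$, normalized so that they converge to $\phi_*$. Let $\Omega_n=\R\times(0,T_n)$. For large $n$, zero is not an even Neumann eigenvalue at $T_n$. By the implicit function theorem, $T\mapsto U_T$ is differentiable at $T_n$. Its derivative $\dot U_n$ solves the linearized equation with
$$
\partial_\nu\dot U_n=0\ \hbox{ on }y=0,\qquad\partial_\nu\dot U_n=-k_{T_n}\ \hbox{ on }y=T_n,\qquad\dot U_n(0,0)\geq0 .
$$
Apply Lemma \ref{L:diff} to $U_{T_n+h_n}-U_{T_n}$, with $h_n>0$ so small that this difference is close to $h_n\dot U_n$. We find that a positive multiple of $\dot U_n$ converges to a nonzero element of $\JJ$ which is even in $x$ and $y$ and nonnegative at the origin. This is a positive multiple of $\phi_*$, so $\int_{\Omega_n}e_n\dot U_n>0$ for large $n$. On the other hand, Green's formula gives
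$$
\lambda_2(T_n)\int_{\Omega_n}e_n\dot U_n=-\int_\R k_{T_n}\,e_n(\cdot,T_n)\,dx .
$$
The right hand side is positive for large $n$. If $T_1>T_0$, this follows from (\ref{eq:flux}). If $T_1=T_0$, Lemma \ref{L:diff} applied to $U_{T_n}-Q_1$ shows that a positive multiple of $k_{T_n}$ converges to $\varphi_1$, while $e_n(\cdot,T_n)\to-\varphi_1$. Hence $\lambda_2(T_n)>0$, a contradiction.\QED

\begin{Lemma}\label{L:onto}
The map $\Psi:\MM\to\OO$, $\Psi(v)=jv(0)$, is open and surjective.
\end{Lemma}
\Proof It takes values in $\OO$ by Lemma \ref{L:barrier}. By Lemma \ref{L:diff} and $(P1)$ it is locally injective, and hence open, by invariance of domain.

Suppose that $\Psi(v_n)$ converges to a point of $\OO$. Then $v_n(0)$ stays away from zero, so by Lemma \ref{L:compact} the axes of symmetry $x=x_n$ remain bounded. The half periods are bounded too. Otherwise a subsequence of $v_n$ would converge to a translate of $Q_2$, and the limit point would lie on $\partial\OO$. Thus $v_n$ has a subsequence converging in $\MM$. The image of $\Psi$ is open and closed in the connected set $\OO$, so it is all of $\OO$.\QED

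\subsection{The classification}

Let $u$ be a layered solution. We say that $v\in\MM$ {\sl fits $u$ at $z$} if $jv(z)=ju(z)$, and we then set
$$
S(u,v,z)=R_u(z)-R_v(z).
$$

\begin{Lemma}\label{L:open}
If $v$ fits $u$ at $z_0$ and $u\neq v$, then $S(u,\cdot,\cdot)$ takes both larger and smaller values than $S(u,v,z_0)$.
\end{Lemma}
\Proof Let $z_0=0$. The lowest order term of $u-v$ is a harmonic polynomial $h$ of degree $m\geq2$. For $\xi\in\R^2$, let $\phi^\xi$ be the element of $\JJ_v$ with $j\phi^\xi(0)=(0,\xi)$. By $(P2)$ the linear form $\ell(\xi)=\chi_{\phi^\xi}(0)$ is not zero.

Fix a unit vector $e$. Since $\Psi$ is open, for small $t>0$ there is $v_t\in\MM$ which fits $u$ at $te$, with $v_t\to v$ as $t\to0$. We have
$$
j(v_t-v)(te)=j(u-v)(te)=t^{m-1}\big((0,\nabla h(e))+o(1)\big),
$$
and $\nabla h(e)\neq0$. By Lemma \ref{L:diff} and $(P1)$, $t^{1-m}(v_t-v)\to\phi^{\nabla h(e)}$, with uniform decay in $x$. Consequently
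$$
R_{v_t}(te)-R_v(te)=t^{m-1}\big(\ell(\nabla h(e))+o(1)\big).
$$
On the other hand $\nabla(R_u-R_v)=O(|z|^{m-1})$ by (\ref{eq:R}), so that $R_u(te)-R_v(te)=S(u,v,0)+O(t^m)$. Subtracting,
$$
S(u,v_t,te)=S(u,v,0)-t^{m-1}\big(\ell(\nabla h(e))+o(1)\big).
$$
As $e$ runs over the unit circle, $\nabla h(e)$ takes all directions. So $\ell(\nabla h(e))$ takes both signs.\QED

\noindent{\bf Proof of Theorem \ref{T:rigid}.} (i) Let $u$ be a layered solution which is not a translate of $Q_2$. By Lemmas \ref{L:barrier} and \ref{L:onto}, at each point it is fitted by an element of $\MM$. Let ${\cal H}$ be the set of the nonzero $C^2_{loc}$ limits of translates of $u$ in the variable $y$. These are layered solutions with a common exponential bound. Let $S_*$ be the supremum of $|S(\tilde u,v,z)|$ over all $\tilde u\in{\cal H}$, $z\in\R^2$ and $v\in\MM$ fitting $\tilde u$ at $z$.

Suppose that $S_*>0$, and take a maximizing sequence $(u_n,v_n,z_n)$ with $z_n=(x_n,0)$. We first show that $u_n(z_n)=v_n(z_n)$ stays away from zero. Assume that it tends to zero along a subsequence. If $|x_n|\to+\infty$, then $R_{u_n}(z_n)\to0$ by the uniform decay. If $x_n$ is bounded, then $u_n\to0$ locally by Harnack's inequality, and again $R_{u_n}(z_n)\to0$. By Lemma \ref{L:compact} the same argument applies to $v_n$, with $x_n$ measured from the axis of $v_n$. This would give $S_*=0$.

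It follows that $x_n$ and the axes of the $v_n$ are bounded. Along a subsequence $z_n\to z_0$, $u_n\to\tilde u\in{\cal H}$ and $v_n\to v$, where $v$ belongs to $\MM$ or is a translate of $Q_2$. We have
$$
j\tilde u(z_0)=jv(z_0),\qquad|R_{\tilde u}(z_0)-R_v(z_0)|=S_*,
$$
and in particular $\tilde u\neq v$. If $v$ is a translate of $Q_2$, then by Lemma \ref{L:barrier} so is $\tilde u$. Having the same value and gradient at $z_0$, the two coincide, which is impossible. Hence $v\in\MM$, and Lemma \ref{L:open} contradicts the definition of $S_*$.

Thus $S_*=0$. If $v\in\MM$ fits $u$ at some point, Lemma \ref{L:open} now gives $u=v$.

(ii) The function $b(T)=-E_{U_T}=V(U_T(\cdot,0))$ is continuous on $[T_0,+\infty)$, and $b(T_0)=V(Q_1)=c$. By Lemma \ref{L:compact}, $b(T)=V(U_T(\cdot,T))\to0$ as $T\to+\infty$. The $L^2$ gradient of $V$ at $U_T(\cdot,0)$ is $-k_0$. If $b$ were not injective near some $T>T_0$, Lemma \ref{L:diff} would give $\int k_0\,\phi_*(\cdot,0)\,dx=0$, against (\ref{eq:flux}). So $b$ is strictly monotone, and it maps $(T_0,+\infty)$ onto $(0,c)$. Since $E_{Q_1}=-c$ and $E_{Q_2}=0$, the last statement follows.\QED

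\end{document}
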